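\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\bf A Short Proof of the Berry--Esseen Theorem for Random Character Ratios}

\medskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}: Fulman proved that the character ratio of a Plancherel distributed representation of $S_n$ on a $k$-cycle is normal up to an error $O(n^{-1/4})$. We give a short proof, which also yields the error $O(n^{-1/2})$ that he conjectured. His exchangeable pair is realized as the joint spectrum of two commuting matrices, after which one elementary count bounds both error terms in Stein's method. The same rate is obtained for perfect matchings and for projective representations. His general bounds for finite groups, Gelfand pairs and association schemes are recovered with smaller constants.

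\begin{center}
2020 Mathematics Subject Classification: Primary 05E10, Secondary 60C05.

\medskip
Key words and phrases: Stein's method, character ratio, Plancherel measure, Gelfand pair, projective representation.
\end{center}

\section{Introduction}

Fix $k\geq 2$, and consider the Cayley graph of the symmetric group $S_n$ with respect to the class $C$ of $k$-cycles. Pick one of its $n!$ adjacency eigenvalues uniformly and scale it to have variance one. The result is the random variable
\[ W=|C|^{1/2}\,\frac{\chi^{\lambda}(C)}{\dim(\lambda)}, \]
where the irreducible representation $\lambda$ has the Plancherel probability $\dim(\lambda)^2/n!$; see \cite{DS}. We are interested in the size of
\[ \delta(W)=\sup_z|\pp(W\leq z)-\Phi(z)|, \]
where $\Phi$ is the standard normal distribution function.

That $\delta(W)\to0$ is a theorem of Kerov \cite{K}, with proofs by moments in \cite{Ho}, \cite{IO}, \cite{Sn}. For $k=2$, Fulman \cite{F1} found the rate $O(n^{-1/4})$, and the rate $O(n^{-1/2})$ is proved in \cite{SS}, \cite{F2}, \cite{CRT}. For general $k$, Fulman \cite[Theorem 3.15]{F3} proved that $\delta(W)=O(n^{-1/4})$. He obtained analogs for perfect matchings and projective representations, and conjectured $O(n^{-1/2})$ in all three cases. Do{\l}\c{e}ga and F\'eray \cite{DF} extended the $O(n^{-1/4})$ bound to all Jack measures and to joint distributions, using a polynomiality theorem for structure constants. As far as we know, the conjecture has remained open for $k\geq3$.

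The proof in \cite{F3} sets up a Markov chain on irreducible representations and computes the moments of one step by character sums. It then estimates the answers class by class, precisely enough to see their leading terms cancel. Here the step is a single explicit matrix. Its $m$th power is a sum over $m$-tuples of cycles, and the term of a disconnected tuple is zero. So there is nothing left to cancel, and a crude count of connected tuples completes the argument.

Section \ref{stein} proves the form of Stein's method that is needed. Section \ref{groups} treats finite groups and ends with the main result, Theorem \ref{main}. Its whole proof consists of Theorem \ref{steinbound}, Lemmas \ref{pair} and \ref{count}, and a few concluding lines. The other two sections give the companion results: Section \ref{gelfand} covers Gelfand pairs, association schemes and perfect matchings, and Section \ref{proj} covers projective representations. No result of \cite{F3} is assumed.

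Several ingredients are borrowed. In the group case our exchangeable pair has the same law as Fulman's, and the idea of tensoring with a small representation is his. Theorem \ref{steinbound} is, apart from a constant, due to Shao and Zhang \cite[Corollary 2.2]{SZ}. The inequality behind Lemma \ref{count} is the Riemann--Hurwitz inequality for permutations \cite{R}, with a standard proof. Counting tuples of cycles is also the basis of \cite{Ho} and \cite{Sn}, and spectra of matrices over the group algebra of $S_n$ were used by Biane \cite{Bi}. What this paper adds is the matrix description of the pair and the resulting reduction to connected tuples.

Throughout, $k$ is fixed, $n\geq k$, and implied constants do not depend on $n$. We do not treat general Jack measures or joint distributions, and we prove no lower bounds.

\section{Stein's Method for Normal Approximation} \label{stein}

All random variables below take finitely many values. A pair $(W,W')$ is exchangeable if it has the same law as $(W',W)$. We always write $D=W'-W$.

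One standard fact will be quoted (\cite[Lemma 2.3]{CGS}, or \cite[Lemma 4.1]{SZ} and its proof). For real $z$, let $f$ be the bounded solution of Stein's equation
\begin{equation} \label{steineq}
f'(w)=wf(w)+\one(w\leq z)-\Phi(z).
\end{equation}
Then $wf(w)$ is continuous and nondecreasing, with values in $[\Phi(z)-1,\Phi(z)]$. In particular $|f'|\leq1$, where $f'(z)$ is defined by \eqref{steineq}.

The next theorem has the shape of Stein's classical bound \cite{St}, with $\ee|D|^3$ replaced by the smaller quantity $\ee|\ee(D^3|W)|$. We include a proof, which lowers the constant in the last term from the $2$ of \cite{SZ} to $1/2$.

\begin{theorem} \label{steinbound} {\rm (cf.\ \cite{SZ})}
Let $(W,W')$ be exchangeable, with $\ee W^2=1$ and $\ee(W'|W)=(1-a)W$ for some $a>0$. Then
\[ \delta(W)\leq\frac{\sqrt{\Var\ee(D^2|W)}}{2a}+\frac12\sqrt{\frac{\ee|\ee(D^3|W)|}{a}}. \]
\end{theorem}

\begin{proof}
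For any function $f$, exchangeability gives
\[ \ee[D(f(W')-f(W))]=-2\ee[Df(W)]=2a\,\ee[Wf(W)]. \]
In particular $\ee D^2=2a$. Now let $f$ solve \eqref{steineq}. Since $\ee[D^2f'(W)]=\ee[D^2f'(W')]$, the difference $\pp(W\leq z)-\Phi(z)=\ee[f'(W)-Wf(W)]$ equals
\[ \ee\Big[f'(W)\Big(1-\frac{D^2}{2a}\Big)\Big]+\frac1{2a}\,\ee\Big[D\int_W^{W'}\Big(\frac{f'(W)+f'(W')}2-f'(u)\Big)du\Big]. \]
Conditioning on $W$ bounds the first term by $\sqrt{\Var\ee(D^2|W)}/(2a)$.

Let $I=[\min(W,W'),\max(W,W'))$, and let $\nu$ be the measure $d(wf(w))$ plus a unit mass at $z$. Then $\nu$ has mass at most $2$, and $|f'(y)-f'(x)|\leq\nu[x,y)$ for $x\leq y$. So the integrand above is at most $\nu(I)/2$ in absolute value, and the second term is bounded by
\begin{equation} \label{second}
\frac1{4a}\,\ee[D^2\nu(I)]\leq\frac1{2a}\sup_t\ee[D^2\one(t\in I)].
\end{equation}
For odd $m$ we have $|D|^m\one(t\in I)=D^m(\one(W\leq t)-\one(W'\leq t))$ and $\ee D^m=0$. Hence, by exchangeability,
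\[ \ee[|D|^m\one(t\in I)]=\ee[D^m(2\cdot\one(W\leq t)-1)]\leq\ee|\ee(D^m|W)|. \]
When $m=1$ the right side is $a\ee|W|\leq a$. The cases $m=1,3$ and the Cauchy--Schwarz inequality bound the supremum in \eqref{second} by $\sqrt{a\,\ee|\ee(D^3|W)|}$.
\end{proof}

\section{Finite groups} \label{groups}

Let $G$ be a finite group and $C=C^{-1}$ a conjugacy class. Put $W=|C|^{1/2}\chi^\lambda(C)/\dim(\lambda)$, where the irreducible representation $\lambda$ has probability $\dim(\lambda)^2/|G|$. Subsection \ref{back} describes $W$ as an eigenvalue, Subsection \ref{clt} constructs $W'$, and Subsection \ref{Sn} specializes to $S_n$.

\subsection{Background from representation theory} \label{back}

The symbol $\tr$ always means the trace divided by the dimension. Let the group algebra $\cc G$, with orthonormal basis $G$, act on itself by left multiplication. Thus $\tr(g)=0$ for $g\neq id$. The element
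\[ T=|C|^{-1/2}\sum_{c\in C}c \]
is Hermitian and central. By Schur's lemma it acts on $\lambda$ as the scalar $W(\lambda)$. The copies of $\lambda$ fill $\dim(\lambda)^2$ dimensions of $\cc G$, so $W$ is a uniformly chosen eigenvalue of $T$.

Every real function of $W$ is given by a real polynomial $f$. Write $f(T)=\sum_gf_g\,g$. This element is Hermitian with real coefficients, so
\begin{equation} \label{parseval}
\tr(f(T)g)=f_g,\qquad\ee f(W)=f_{id},\qquad\ee f(W)^2=\sum_gf_g^2.
\end{equation}
In particular $\ee W^2=1$.

\subsection{Central limit theorems for character ratios} \label{clt}

Let $\tau$ be a unitary representation of $G$, not necessarily irreducible, and put $r(g)=\tr\tau(g)$. The number $a=1-r(C)$ is real since $C=C^{-1}$, and we assume that $a>0$. The matrices
\[ A=|C|^{-1/2}\sum_{c\in C}c\otimes1,\qquad A'=|C|^{-1/2}\sum_{c\in C}c\otimes\tau(c) \]
are Hermitian, and they commute because $T$ is central. Choose a vector uniformly from a common eigenbasis, and let $(W,W')$ be its two eigenvalues. Since $A=T\otimes1$, the variable $W$ has the required law. Moreover $\ee F(W,W')=\tr F(A,A')$ for every polynomial $F$.

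\begin{lemma} \label{pair}
\begin{enumerate}
\item For real polynomials $f$ and $h$,
\[ \ee[f(W)h(W')]=\sum_gf_gh_g\,r(g). \]
Consequently $(W,W')$ is exchangeable and $\ee(W'|W)=(1-a)W$.
\item For $m\geq1$ one has $\Var\ee(D^m|W)\leq\sum_{g\neq id}|b_m(g)|^2$, where
\[ b_m(g)=|C|^{-m/2}\sum_{\substack{c_1,\dots,c_m\in C\\ c_1\cdots c_m=g}}\tr\big[(\tau(c_1)-1)\cdots(\tau(c_m)-1)\big]. \]
\end{enumerate}
\end{lemma}

\begin{proof}
As $g\mapsto g\otimes\tau(g)$ is a representation, $h(A')=\sum_gh_g\,g\otimes\tau(g)$. Multiplying by $f(A)$ and taking the trace gives the formula in part 1. It is symmetric in $f$ and $h$, and for $h(w)=w$ it reads $\ee[f(W)W']=(1-a)\ee[f(W)W]$.

For part 2, raise $A'-A=|C|^{-1/2}\sum_cc\otimes(\tau(c)-1)$ to the $m$th power to get
\[ \ee[f(W)D^m]=\tr[f(A)(A'-A)^m]=\sum_gf_g\,b_m(g). \]
Take $f(W)=\ee(D^m|W)-\ee D^m$. By \eqref{parseval}, $f_{id}=0$, and both the left side and $\sum_gf_g^2$ equal $\Var\ee(D^m|W)$. Now apply the Cauchy--Schwarz inequality.
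\end{proof}

Fulman's general bound \cite[Theorem 3.13]{F3} follows at once, although it is not needed for $S_n$. His statement has the larger factors $|C|/a$ and $|C|^2/\pi$ where ours has $|C|/(2a)$ and $|C|^2/8$. Let $p_2(K)$ be the probability that a product of two independent uniform elements of $C$ lies in the conjugacy class $K$.

\begin{theorem} \label{general}
If $r$ is real valued, then
\begin{align*}
\delta(W)\leq{}&\frac{|C|}{2a}\bigg[\sum_{K\neq id}\frac{p_2(K)^2}{|K|}\big(r(K)+2a-1\big)^2\bigg]^{1/2}\\
&+\bigg[\frac{|C|^2}{8}\sum_K\Big(8-\frac6a\big(1-r(K)\big)\Big)\frac{p_2(K)^2}{|K|}\bigg]^{1/4}.
\end{align*}
\end{theorem}

\begin{proof}
Apply Theorem \ref{steinbound}. The coefficient of $g\in K$ in $T^2$ is $t_g=|C|p_2(K)/|K|$, and $b_2(g)=t_g(r(g)+2a-1)$. This gives the first term. Since $\ee|D|^3\leq\sqrt{2a\,\ee D^4}$, the second term of Theorem \ref{steinbound} is at most $(\ee D^4/(8a))^{1/4}$. Finally, by part 1 of Lemma \ref{pair},
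\[ \ee D^4=2\ee W^4-8\ee[W^3W']+6\ee[W^2W'^2]=\sum_gt_g^2\big(8a-6(1-r(g))\big).\qedhere \]
\end{proof}

\subsection{Example: Cayley graphs of the symmetric group} \label{Sn}

Now $G=S_n$ and $C$ is the class of $k$-cycles, so $|C|=\binom nk(k-1)!\geq(n/k)^k$. Call a tuple of cycles \emph{connected} if it cannot be divided into two nonempty subfamilies that move disjoint sets of points.

\begin{lemma} \label{count}
For fixed $m$, the number of connected $2m$-tuples of $k$-cycles with product $id$ is $O(n^{m(k-1)+1})$.
\end{lemma}

\begin{proof}
Suppose that the cycles of such a tuple move $N$ points in all. Factor each cycle $(x_1\cdots x_k)$ as $(x_1x_2)\cdots(x_{k-1}x_k)$, and multiply the resulting $2m(k-1)$ transpositions one at a time. Each step merges two cycles of the partial product or splits one cycle in two. We start and end at $id$, so exactly $m(k-1)$ steps are merges.

Draw each transposition as an edge when it is used. The final graph on the $N$ points is connected, so $N-1$ of the edges join two previously separate components. Each of these steps is a merge, because every cycle of the partial product lies within one component. Hence $N\leq m(k-1)+1$. There are thus $O(n^{m(k-1)+1})$ choices for the set of points, and $O(1)$ tuples on each set.
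\end{proof}

\begin{theorem} \label{main}
Let $k\geq2$, let $C$ be the class of $k$-cycles in $S_n$, and let $\lambda$ be Plancherel distributed. Put $W=\sqrt{\binom nk(k-1)!}\;\chi^\lambda(C)/\dim(\lambda)$. There is a constant $M_k$, depending only on $k$, such that for all real $z$,
\[ |\pp(W\leq z)-\Phi(z)|\leq M_k\,n^{-1/2}. \]
\end{theorem}

\begin{proof}
Let $\tau$ be the representation by $n\times n$ permutation matrices, so that $a=k/n$. The matrix $\tau(c)-1$ vanishes outside the rows and columns of the points moved by $c$. Hence the product $(\tau(c_1)-1)\cdots(\tau(c_m)-1)$ is zero if two consecutive cycles are disjoint, and in particular if the tuple is not connected. The product always has rank at most $k$ and norm at most $2^m$, so its normalized trace is at most $2^mk/n$ in absolute value. Therefore
\begin{equation} \label{bbound}
|b_m(g)|\leq2^mk\,n^{-1}|C|^{-m/2}N_m(g),
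\end{equation}
where $N_m(g)$ is the number of connected $m$-tuples of $k$-cycles with product $g$.

Let $(c_1,\dots,c_m)$ and $(d_1,\dots,d_m)$ be connected, with the same product $g\neq id$. A point moved by $g$ is moved by a cycle from each tuple. So $(c_1,\dots,c_m,d_m^{-1},\dots,d_1^{-1})$ is connected, and its product is $id$. Lemma \ref{count} gives $\sum_{g\neq id}N_m(g)^2=O(n^{m(k-1)+1})$, and then Lemma \ref{pair} gives
\begin{equation} \label{key}
\Var\ee(D^m|W)=O\big(n^{-2}\cdot n^{-mk}\cdot n^{m(k-1)+1}\big)=O(n^{-m-1}).
\end{equation}
By the case $m=2$, the first term in Theorem \ref{steinbound} is $O(n^{-1/2})$. Since $\ee D^3=0$, the case $m=3$ shows that $\ee|\ee(D^3|W)|=O(n^{-2})$, so the second term is also $O(n^{-1/2})$.
\end{proof}

\section{Gelfand pairs and association schemes} \label{gelfand}

This section carries the argument over to graphs. Nested commutators take the place of the products of the matrices $\tau(c)-1$.

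\subsection{Background from representation theory}

We use the following standard description; see \cite[Chapter VII]{Mac}. Let $(G,K)$ be a Gelfand pair whose spherical functions $\omega_i$ belong to representations of dimension $d_i$. Its Plancherel measure gives $i$ the probability $d_i|K|/|G|$. A double coset $KuK=Ku^{-1}K$ defines a vertex transitive graph on $G/K$, of degree $v=|KuK|/|K|$, in which $gK$ is joined to $hK$ when $g^{-1}h\in KuK$. The adjacency eigenvalues are $v\,\omega_i(u)$, with multiplicities $d_i$. Thus $W=v^{1/2}\omega_i(u)$ is a uniformly chosen eigenvalue of $v^{-1/2}$ times the adjacency matrix.

\subsection{Central limit theorem for the spectrum}

More generally, let $A$ be $v^{-1/2}$ times the adjacency matrix of a $v$-regular graph on a finite set $X$, and suppose that every power of $A$ has constant diagonal. This holds for vertex transitive graphs and for the relations of a symmetric association scheme. Let $P_e$ be finitely many real diagonal matrices such that
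\[ R_{xy}=\sum_e(P_e)_{xx}(P_e)_{yy} \]
equals $1$ when $x=y$, and equals $1-a<1$ when $x$ and $y$ are adjacent. Let $E_s$ be the orthogonal projection onto the $s$-eigenspace of $A$, and write $\ad_A(P)=[A,P]=AP-PA$.

\begin{lemma} \label{pair2}
The formula $\pp(W=s,W'=t)=\sum_e\tr(E_sP_eE_tP_e)$ defines an exchangeable pair in which $W$ is a uniformly chosen eigenvalue of $A$ and $\ee(W'|W)=(1-a)W$. If $B_m=\sum_e\ad_A^m(P_e)P_e$, then
\[ \Var\ee(D^m|W)\leq\frac1{|X|}\sum_{x\neq y}(B_m)_{xy}^2. \]
\end{lemma}

\begin{proof}
Each summand is $\tr(MM^*)\geq0$ with $M=E_sP_eE_t$. Summing against $f(s)h(t)$ gives
\begin{equation} \label{joint}
\ee[f(W)h(W')]=\sum_e\tr\big(f(A)P_eh(A)P_e\big)=\frac1{|X|}\sum_{x,y}f(A)_{xy}h(A)_{xy}R_{xy}.
\end{equation}
This is symmetric in $f$ and $h$. Taking $h=1$ gives the total mass and the law of $W$, and taking $h(w)=w$ gives $\ee(W'|W)$.

Since $E_s\ad_A^m(P)E_t=(s-t)^mE_sPE_t$, we have $\ee[f(W)D^m]=(-1)^m\tr(f(A)B_m)$. Take $f(W)=\ee(D^m|W)-\ee D^m$. Then $f(A)$ has trace zero and constant diagonal, hence zero diagonal. The Cauchy--Schwarz inequality finishes the proof as in Lemma \ref{pair}.
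\end{proof}

For a Gelfand pair one may take $R_{gK,hK}=\omega_t(g^{-1}h)$ with $\omega_t$ real valued. For an association scheme one may take $R=|X|J_t/\mathrm{rank}(J_t)$ with $J_t$ a primitive idempotent. In either case $R$ is a positive multiple of a real orthogonal projection. It is therefore a Gram matrix, so suitable $P_e$ exist. Expanding the double commutator, and using \eqref{joint} for the fourth moment, one finds
\[ (B_2)_{xy}=(A^2)_{xy}(R_{xy}+2a-1),\qquad\ee D^4=\frac1{|X|}\sum_{x,y}(A^2)_{xy}^2\big(8a-6(1-R_{xy})\big). \]
Given $x$, suppose that $v_j$ points $y$ stand in the $j$th relation (or double coset) to $x$, and that two random steps from $x$ reach one of them with probability $p_2(j)$. On these points $R_{xy}$ is a constant $r_j$, and $(A^2)_{xy}=vp_2(j)/v_j$. So Theorem \ref{general} holds, by the same proof, with $v,v_j,r_j,p_2(j)$ in place of $|C|,|K|,r(K),p_2(K)$. This gives Theorems 4.13 and 6.12 of \cite{F3}, with smaller constants.

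\subsection{Example: Graphs on perfect matchings}

Let $G=S_{2n}$ and let $K$ be the hyperoctahedral group, so that $X$ is the set of perfect matchings of $2n$ points. Let $u$ have coset type $(k,1^{n-k})$. Two matchings are then adjacent when their symmetric difference is a single cycle $Z$ of length $2k$, and we call such a step a \emph{flip} of $Z$. The degree is $v=2^{k-1}\binom nk(k-1)!$. A walk is \emph{connected} if the cycles it flips have connected union.

\begin{lemma} \label{count2}
For fixed $m$, the number of connected closed walks of length $2m$ from a given matching $x$ is $O(n^{m(k-1)+1})$.
\end{lemma}

\begin{proof}
The first flipped cycle through a point contains the edge of $x$ at that point. So the points involved are those of some $N$ edges of $x$, and we restrict all matchings to them. As before, it suffices to show that $N\leq m(k-1)+1$.

A \emph{switch} replaces two edges of a matching by two other edges on the same four points. The flip from $p_1q_1,\dots,p_kq_k$ to $q_1p_2,\dots,q_kp_1$ is a sequence of $k-1$ switches, of which the $j$th replaces $p_1q_j,\,p_{j+1}q_{j+1}$ by $q_jp_{j+1},\,p_1q_{j+1}$. Follow the number of cycles of $x\cup y$ through the resulting $2m(k-1)$ switches, where $y$ is the current matching and a common edge counts as a cycle. A switch raises this number by at most one. It lowers it by one if the two removed edges lie in different cycles, and we call this a merge. The net change is zero, so there are at most $m(k-1)$ merges.

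The graph of all edges seen so far starts with $N$ components and ends connected. A switch joins at most two of its components, and if it joins two, it is a merge. So there are at least $N-1$ merges.
\end{proof}

The following strengthens \cite[Theorem 4.20]{F3}.

\begin{theorem} \label{match}
Fix $k\geq2$, and choose $\omega_\lambda$ from the Plancherel measure of this Gelfand pair. Then $W=\sqrt{2^{k-1}\binom nk(k-1)!}\;\omega_\lambda(u)$ satisfies $\delta(W)=O(n^{-1/2})$.
\end{theorem}

\begin{proof}
For each pair $e$ of points, let $(P_e)_{xx}=n^{-1/2}\one(e\in x)$. Then $R_{xy}=|x\cap y|/n$ and $a=k/n$. Write $A=v^{-1/2}\sum_ZF_Z$, where $(F_Z)_{xy}$ is $1$ if $x$ and $y$ have symmetric difference $Z$, and is $0$ otherwise. Thus
\[ B_m=v^{-m/2}\sum_{Z_1,\dots,Z_m}\sum_e\,[F_{Z_m},[\cdots[F_{Z_1},P_e]\cdots]]\,P_e. \]
The matrix $F_Z$ commutes with $P_e$ unless $e$ is an edge of $Z$, and it commutes with $F_{Z'}$ if $Z$ and $Z'$ have no common point. So a term vanishes unless $e$ is one of the $2k$ edges of $Z_1$ and each later $Z_j$ meets an earlier one. A surviving term expands into $2^m$ signed products. Each consists of two factors $P_e$ and the $F_{Z_j}$, in an order that does not depend on the tuple. Hence
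\[ |(B_m)_{xy}|\leq2^{m+1}k\,n^{-1}v^{-m/2}N_m(x,y), \]
where $N_m(x,y)$ counts connected walks of length $m$ from $x$ to $y$.

If $y\neq x$, two such walks both flip every edge of $x\setminus y$. Following one and returning along the other therefore gives a connected closed walk. By Lemma \ref{count2}, $\sum_{y\neq x}N_m(x,y)^2=O(n^{m(k-1)+1})$ for each $x$. Lemma \ref{pair2} now gives \eqref{key}, and Theorem \ref{steinbound} applies as before.
\end{proof}

\section{Projective representations} \label{proj}

Fulman treats this case through a twisted Gelfand pair, where his natural transition probabilities can be negative. If one works in a double cover of $S_n$ instead, the proof of Theorem \ref{main} changes only by signs.

\subsection{Background from representation theory}

Let $k\geq3$ be odd, let $\mu=(k,1^{n-k})$, and let $C$ be the class of $k$-cycles. Write $l(\cdot)$ for the number of parts of a partition. For a strict partition $\lambda$ of $n$, define $X^\lambda_\rho$ by the expansion $Q_\lambda=\sum_\rho2^{l(\rho)}z_\rho^{-1}X^\lambda_\rho p_\rho$ of Schur's $Q$-function in power sums, where $n!/z_\rho$ is the size of the class of type $\rho$. Put $g_\lambda=X^\lambda_{(1^n)}$. The shifted Plancherel measure gives $\lambda$ the probability $2^{n-l(\lambda)}g_\lambda^2/n!$.

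For $n\geq4$, let $\tilde S_n$ be Schur's double cover of $S_n$, with kernel $\{1,\epsilon\}$. We quote his description of its characters (\cite{HH}, \cite[Section 7]{Ste}). The irreducible representations in which $\epsilon$ acts as $-1$ are labeled by strict partitions $\lambda$. There is one for $\lambda$ if $n-l(\lambda)$ is even and there are two otherwise, each of degree $2^{\lfloor(n-l(\lambda))/2\rfloor}g_\lambda$. The preimage of $C$ splits into two conjugacy classes $\tilde C$ and $\epsilon\tilde C$, which can be named so that these characters take the value $2^{\lfloor(l(\mu)-l(\lambda))/2\rfloor}X^\lambda_\mu$ on $\tilde C$.

\subsection{Central limit theorem for shifted Plancherel measure}

Asymptotic normality in the next theorem is due to Ivanov \cite{I}, and the rate $O(n^{-1/4})$ is \cite[Theorem 5.2]{F3}.

\begin{theorem}
Fix an odd $k\geq3$, and choose $\lambda$ from the shifted Plancherel measure. Then
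\[ W=\sqrt{\frac{n!}{z_\mu2^{n-l(\mu)}}}\;\frac{X^\lambda_\mu}{g_\lambda} \]
satisfies $\delta(W)=O(n^{-1/2})$.
\end{theorem}

\begin{proof}
We may assume $n\geq4$. Since $k$ is odd, the two lifts of a $k$-cycle have $k$th powers $1$ and $\epsilon$. The $k$th power thus distinguishes $\tilde C$ from $\epsilon\tilde C$, and so $\tilde C=\tilde C^{-1}$.

Choose a lift $\tilde g$ of each $g\in S_n$, lifting $id$ to $1$ and $C$ to $\tilde C$. Take these lifts as an orthonormal basis of the algebra $H=\cc\tilde S_n/(\epsilon+1)$. They satisfy $\tilde g\tilde h=\pm\widetilde{gh}$, so left multiplication by $\tilde g$ is unitary, and has trace zero if $g\neq id$. The element $T=|C|^{-1/2}\sum_{c\in C}\tilde c$ is Hermitian and central. By the facts just quoted, the representations labeled by $\lambda$ fill $2^{n-l(\lambda)}g_\lambda^2$ of the $n!$ dimensions of $H$, and $T$ acts on them as $|C|^{1/2}2^{(l(\mu)-n)/2}X^\lambda_\mu/g_\lambda=W(\lambda)$.

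So $W$ is a uniformly chosen eigenvalue of $T$, and \eqref{parseval} holds with $\tilde g$ in place of $g$. With $\tau$ the permutation representation of $S_n$, the map $\tilde g\mapsto\tilde g\otimes\tau(g)$ is a representation of $H$. Hence Lemma \ref{pair} and its proof remain valid, except that each term of $b_m(g)$ is multiplied by the sign in $\tilde c_1\cdots\tilde c_m=\pm\tilde g$. Signs do not affect \eqref{bbound}, so the proof of Theorem \ref{main} applies unchanged.
\end{proof}

\end{document}
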